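# Extensive Entropy Production at Every Coupling Strength in Spiking Networks with Stochastic Synapses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove extensive chaos in large sparse networks of theta neurons with stochastic synaptic release and an arbitrarily small random spike latency. A fixed fraction of the Lyapunov exponents stays above a positive constant as the network grows, so the entropy production rate and the Kaplan–Yorke dimension are of the order of the network size. This holds at every nonzero coupling strength, in inhibitory and in excitatory-inhibitory networks. It extends to every phase neuron on which a pulse acts as a nontrivial diffeomorphism fixing the spike phase.

---

The irregular firing of cortical neurons is commonly attributed to a balance of strong excitation and inhibition [1]. Whether such activity is chaotic depends on the neuron model. Inhibitory networks of leaky integrate and fire neurons fire irregularly without a positive Lyapunov exponent [2]. In sparse networks of theta neurons, Monteforte and Wolf found extensive chaos, with an entropy production of about one bit per spike [3]. Entropy production that grows with the number of neurons limits how long a large circuit can hold information in precise spike times.

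Extensive chaos has since been observed in other sparse networks [4] and in theta networks driven by frozen noise [5]. Sharpening the spike onset weakens it and eventually stabilizes an inhibitory network, at a rapidness that grows roughly as the square root of the network size [6]. All this evidence is numerical. For dense networks of rate units, the Lyapunov spectrum has recently been derived by cavity and related methods [7]. Those theories do not treat pulse coupling, and Ruelle's argument for extensivity [8] needs weakly interacting subsystems, which a random graph lacks. To our knowledge, extensive chaos has not been proved for a sparse recurrent spiking network.

In this Letter, we give such a proof. The network differs from that of Ref. [3] in two respects: each spike is released at a random selection of the neuron's synapses, and it is emitted after a random latency, whose mean may be arbitrarily small. Random release produces the Poisson input assumed in standard mean field theories of sparse networks [9]. The exponents are those of the finite network at infinite time. We use no diffusion or weak coupling approximation, and we do not assume a stationary population rate.

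We consider $N$ neurons with phases $x_i\in[0,1]$ that increase at unit speed. A neuron that has reached $x_i=1$ is *ready*. It ignores its inputs for an exponentially distributed latency of mean $1/\gamma$, then spikes and is reset to $0$. Each spike of neuron $j$ sends $K$ pulses, to targets $i$ drawn independently with probabilities $\Pi_{ji}$. A pulse moves its target from $x_i$ to $f(x_i)$.

For theta neurons, $\tau_{\rm m}\dot V=V^2+I$ with $I=\sqrt K I^{\rm ext}>0$, and a pulse adds $J/\sqrt K$ to $V$. Setting $V=-\sqrt I\cot\pi x$ and measuring time in units of $\pi\tau_{\rm m}/\sqrt I$ gives

$$\cot\pi f(x)=\cot\pi x-\frac{J}{\sqrt{KI}}.\tag{1}$$

For $J\ne0$, this $f$ is an increasing diffeomorphism of $[0,1]$ other than the identity.

We take $\Pi$ to be doubly stochastic and measure its distance from uniform connectivity by

$$\sigma=\big\|\Pi-N^{-1}\mathbf 1\mathbf 1^{\mathsf T}\big\|_2+N^{-1}.\tag{2}$$

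On a fixed directed graph with in- and outdegree $\Delta$, $\Pi$ is the adjacency matrix divided by $\Delta$. For a uniformly random such graph (loops allowed), the second singular value of the adjacency matrix is at most $2\sqrt{\Delta-1}+o(1)$ with probability tending to one [10]. Thus $\sigma$ can be made small with a degree independent of $N$.

As usual for random dynamical systems, nearby trajectories share the same noise: the $n$th spike of each neuron has a prescribed latency and prescribed targets. Let $u_i$ be the infinitesimal time by which neuron $i$ is advanced. It is constant between pulses, and a pulse from $j$ to $i$ acts as

$$u_i\mapsto d\,u_i+(1-d)\,u_j,\tag{3}$$

where $d=f'(x_i)$, or $d=1$ if $i$ is ready. This is the single spike Jacobian of Ref. [3] in units of time. The products of these maps define the Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_N$, which are almost surely constant and independent of the initial state. Following Ref. [3], we call $H=\sum_{\lambda_i>0}\lambda_i$ the entropy production rate and write $D$ for the Kaplan–Yorke dimension.

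**Theorem.** *Let $f$ be an increasing $C^1$ diffeomorphism of $[0,1]$ other than the identity, let $K\ge1$, and let $0<\gamma<\infty$. There are positive constants $\sigma_0,\delta,\lambda,C$, depending only on $f,K,\gamma$, such that every network with $\sigma\le\sigma_0$ satisfies*

$$\lambda_{\lceil\delta N\rceil}\ge\lambda,\qquad\lambda_1\le C.\tag{4}$$

*In particular, $\delta\lambda N\le H\le CN$ and $\delta N\le D\le N$.*

Since no neuron fires at a mean rate above $\gamma$, the entropy production per spike is at least $\delta\lambda/\gamma$, however large the network. We outline the mechanism here and give the complete proof in the Supplemental Material.

The time of a spike depends on its *parents*: the neuron's previous spike and the spikes it has received since. If the pulses had slopes $d_1,\dots,d_n$, Eq. (3) gives the parents the weights

$$w_0=\prod_{m=1}^n d_m,\qquad w_l=(1-d_l)\prod_{m>l}d_m\quad(1\le l\le n).\tag{5}$$

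In a large network, lines of descent form a tree, and products of weights behave like a directed polymer, as in other sparse systems [11]. In a branching process with independent, identically distributed families, the best line grows exponentially if $\langle\sum_l|w_l|^q\rangle\ge e^{\kappa(1+q)}$ for some $\kappa>0$ and all $q\ge0$ [12]. Two identities control these moments. At a constant population rate they read

$$\sum_{l=0}^n w_l=1,\qquad\langle w_0\rangle=1.\tag{6}$$

The first expresses time translation invariance and is familiar from stability proofs [2]. It keeps the moments with $q\le1$ from falling below one. The second holds because a diffeomorphism cannot compress the whole cycle, a standard fact for random flows [13]. By Jensen's inequality, it keeps the moments with $q\ge1$ from falling below one. Any nontrivial $f$ makes both bounds strict, so no value of $q$ is left at which the growth criterion could fail. Rare large factors play a similar role in resonant delocalization on trees [14].

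Two further steps lead from this observation to the theorem. First, theta networks can oscillate collectively [15]. We therefore prove a version of Eq. (6) for time dependent rates, in which the rate enters only through a factor that telescopes along lines of descent. Second, contributions of different lines have both signs and could cancel. We show that such cancellations cost a negligible part of the growth of volumes of dimension proportional to $N$, uniformly over their orientation. This uniformity lets us iterate a finite time estimate to infinite time at fixed $N$.

The theorem also holds when an excitatory population is added. The populations may have different sizes, currents and latencies, and the four couplings may take any nonzero values (Supplemental Material, Sec. VI).

These results identify what separates theta neurons from leaky integrate and fire neurons. For the latter, inhibition has $0<d\le1$ everywhere, which is possible because $f$ leaves a gap below threshold. The maps (3) are then stochastic matrices and no exponent is positive, even with the same synaptic and latency noise. In contrast, the rapid theta neurons of Ref. [6] satisfy our hypothesis at every finite rapidness. Their voltage velocity $v(V)$ is positive and piecewise quadratic under suprathreshold drive, so $f'=v(V)/v(V+J/\sqrt K)$ is continuous, positive, and tends to one at both ends of the cycle. In our setting, no finite rapidness can therefore maintain stability as $\sigma\to0$. This agrees with the observed growth of the critical rapidness with $N$.

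The theorem has limits. It needs a small release probability per synapse, of order $K/\Delta$, so the deterministic network with reliable synapses remains open. Our constants are far too crude to recover one bit per spike, and we do not show that $H/N$ converges. The latency cannot simply be dropped from a statement about all initial states: without it, identical theta neurons have an invariant synchronous state with vanishing exponents.

## References

[1] C. van Vreeswijk and H. Sompolinsky, Science **274**, 1724 (1996).

[2] R. Zillmer, R. Livi, A. Politi, and A. Torcini, Phys. Rev. E **74**, 036203 (2006); S. Jahnke, R.-M. Memmesheimer, and M. Timme, Phys. Rev. Lett. **100**, 048102 (2008); M. Monteforte and F. Wolf, Phys. Rev. X **2**, 041007 (2012).

[3] M. Monteforte and F. Wolf, Phys. Rev. Lett. **105**, 268104 (2010).

[4] S. Luccioli, S. Olmi, A. Politi, and A. Torcini, Phys. Rev. Lett. **109**, 138103 (2012).

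[5] G. Lajoie, K. K. Lin, and E. Shea-Brown, arXiv:1209.3051; G. Lajoie, J.-P. Thivierge, and E. Shea-Brown, arXiv:1311.7128.

[6] R. Engelken, M. Monteforte, and F. Wolf, arXiv:2412.21188.

[7] D. G. Clark, arXiv:2610.12426; H. A. Wang and W. P. Dai, arXiv:2610.14922.

[8] D. Ruelle, Commun. Math. Phys. **87**, 287 (1982).

[9] N. Brunel, J. Comput. Neurosci. **8**, 183 (2000); D. S. Goldobin, M. di Volo, and A. Torcini, Phys. Rev. Lett. **133**, 238401 (2024).

[10] G. Brito, I. Dumitriu, and K. D. Harris, arXiv:1804.07808.

[11] J. Cook and B. Derrida, J. Stat. Phys. **61**, 961 (1990); R. van Zon, H. van Beijeren, and Ch. Dellago, Phys. Rev. Lett. **80**, 2035 (1998).

[12] J. D. Biggins, J. Appl. Probab. **14**, 630 (1977).

[13] P. H. Baxendale, Probab. Theory Relat. Fields **81**, 521 (1989).

[14] M. Aizenman and S. Warzel, J. Eur. Math. Soc. **15**, 1167 (2013).

[15] M. di Volo and A. Torcini, Phys. Rev. Lett. **121**, 128301 (2018).

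[16] C. Graham and S. Méléard, Ann. Probab. **25**, 115 (1997).

---

# Supplemental Material

## I. Conventions and the upper bound

The letters $C$ and $\kappa$ denote large and small positive constants that may change from line to line. They depend on $f,K,\gamma$ and on parameters already fixed, but never on $N$, $\Pi$ or the initial state. Fix $B\ge2$ with $1/B\le f'\le B$, and put $p=e^{-(K+1)\gamma}$. Let $M(t)$ be the product of the maps (3) up to time $t$. A pulse from a neuron to itself changes nothing and is ignored. By Eq. (2), every entry of $\Pi$ is at most $\sigma$.

Because latencies are memoryless, the trajectory and $M(t)$ have the same law in the following construction. Each neuron has a Poisson clock of rate $\gamma$. Each ring carries $K$ *potential pulses* with independent targets, and it produces a spike exactly when its owner is ready. Since the columns of $\Pi$ sum to one, the number of potential pulses aimed at a neuron in a fixed time has uniformly bounded exponential moments.

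If no clock rings for one unit of time, all neurons become ready. The process therefore has a unique, ergodic stationary law, and copies driven by the same clocks coalesce almost surely. The maps (3) and their inverses are bounded, so Oseledets' theorem applies. The exponents do not depend on the initial state, and under the stationary law

$$\lambda_1+\dots+\lambda_k=\lim_{t\to\infty}t^{-1}\,\mathbb E\log\|\wedge^kM(t)\|.\tag{S1}$$

A ring of $j$ with targets $i_1,\dots,i_K$ increases $\|u\|_1$ by at most $C(|u_j|+\sum_l|u_{i_l}|)$. Averaging over rings and using double stochasticity gives $\mathbb E\|u(t)\|_1\le e^{Ct}\|u(0)\|_1$. Hence $\lambda_1\le C$.

## II. Spike weights in the infinite network

Fix any probability measure $\rho$ on $[0,1]$. A *limit neuron* has an initial phase drawn from $\rho$, its own clock, and potential pulses arriving at rate $K\gamma$. A potential pulse at time $s$ comes from an independent limit neuron, constructed in the same way on $[0,s)$, and acts if that neuron is ready at $s$. The recursion is almost surely finite.

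Put $\nu(t)=\gamma\,\mathbb P(x(t)=1)$. This is the firing rate, and by independent thinning the inputs form a Poisson process of rate $K\nu(t)$. A neuron with no ring and no potential pulse during $[t-1,t]$ is ready at $t$. Thus

$$\gamma p\le\nu(t)\le\gamma\qquad(t\ge1).\tag{S2}$$

All estimates in Secs. II and III are uniform in $\rho$.

Perturbations are carried by a branching process. A *particle* is a neuron driven by these Poisson inputs, together with a weight that is multiplied by $d$ at each input. When it spikes at time $t$, it continues from phase $0$ and creates $K$ further particles. Each is obtained by applying a pulse to an independent copy of $x(t)$, and inherits the weight multiplied by $1-d$.

The *children* of a spike are the next spikes of these $K+1$ particles. Let $\mu(s;dt,dw)$ be the mean number of children of a spike at $s$ with time in $dt$ and nonzero weight factor in $dw$.

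Let $\mathbb P_t$ be the law of a limit neuron conditioned to spike at $t$, that is, to be ready just before $t$. Let $s_0$ be its previous spike time, if any, and let $s_1<\dots<s_n$ be the times of the subsequent inputs before it became ready. Let $\hat b(t;ds,dw)$ be the mean measure of the parents $(s_l,w_l)$ with nonzero weight (5). Then

$$\nu(s)\,ds\;\mu(s;dt,dw)=\nu(t)\,dt\;\hat b(t;ds,dw).\tag{S3}$$

Indeed, both sides count the pairs formed by a spike of the limit neuron and one of its parents. On the left, the neuron's own spikes occur at rate $\nu(s)$. Its inputs occur at rate $K\nu(s)$ and, being Poisson, find it with the law of $x(s)$.

Call a spike *regular*, an event $\mathcal R$, if $s_0\ge t-L$ and $n\le L^2$. Let $b\le\hat b$ count only those parents of regular spikes that have $|w_l|\ge\eta$ and $t-s_l\ge\eta$. Define $\tilde w=w\,\nu(t)/\nu(s)$. By (S2), $p|w|\le|\tilde w|\le|w|/p$ when $s\ge1$.

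**Lemma 1.** *There are $L,\eta,\kappa>0$ such that for all $t\ge L+1$,*

$$\int|w|^q\,b(t;ds,dw)\ge1+\kappa\qquad(0\le q\le1),\tag{S4}$$

$$\int|\tilde w|^q\,b(t;ds,dw)\ge(1+\kappa)^q\qquad(q\ge1).\tag{S5}$$

*Proof.* The identity $\sum_lw_l=1$ follows from Eq. (5) by telescoping.

For the second identity, fix the input times and let $F(s)$ be the time at which a neuron reset at $s$ becomes ready. Because $f$ fixes $0$ and $1$, $F$ does not jump when an input enters or leaves $(s,F(s))$. It is continuous, increasing and piecewise $C^1$, with $F'=w_0$. For an event $\mathcal E$ concerning the inputs after $s$, the Markov property gives

$$\nu(t)\,\mathbb P_t(s_0\in ds,\mathcal E)=\nu(s)\,ds\;\mathbb E\big[\gamma e^{-\gamma(t-F(s))};\,F(s)\le t,\ \mathcal E\big].\tag{S6}$$

Insert the factor $w_0/\nu(s)=F'(s)/\nu(s)$, integrate over $s\in[t-L,t]$, and substitute $r=t-F(s)$. With $r$ an independent exponential variable of rate $\gamma$, this yields

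$$\mathbb E_t[\tilde w_0;\mathcal R]\ge\mathbb P\big(F(t-L)+r\le t,\ \text{at most }L^2\text{ inputs in }[t-L,t]\big).\tag{S7}$$

Each unit interval is free of inputs with probability at least $e^{-K\gamma}$, and one such interval makes the neuron ready. The right side of (S7) therefore tends to one as $L\to\infty$, uniformly in $t\ge L+1$. Likewise $\mathbb P_t(\mathcal R)\to1$ uniformly. To see this, note that any interval of length two contains a spike with probability at least $p(1-e^{-\gamma})$, whatever the past, and that $\mathbb P_t$ conditions on an event of probability at least $p$.

Two input patterns make the inequalities strict. By (S2) and (S6), patterns with $2<t-s_0<3$, a given number of inputs and $F(s_0)<t$ have a density bounded below under $\mathbb P_t$. Any fixed nonempty open set of such patterns has probability at least $\kappa$.

(i) Since $\int_0^1f'=1$ and $f$ is not the identity, $f'>1$ at some interior phase. A single input near that phase gives $w_0\ge1$ and $|w_1|\ge\kappa$.

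(ii) Choose an interval $\mathcal J\subset(0,1)$ lying strictly between a point and its image under $f$. Its iterates are disjoint, so $\sum_n\int_{\mathcal J}(f^n)'\le1$. Hence $(f^n)'(x)<p^2/(4n)$ for some $x\in\mathcal J$ and some $n$. By continuity, $n$ inputs in quick succession, starting near phase $x$, give $w_0<p^2/(4n)$. As the weights sum to one, $|w_l|\ge1/(2n)$ for some $l\ge1$. Therefore $\max_l|\tilde w_l|\ge\tilde w_0+p/(4n)$.

The probabilities and gains in (i) and (ii) do not depend on $L$ or $\eta$, and both patterns are regular for large $L$.

On $\mathcal R$, the weights are bounded in size and number. A parent within time $\eta$ of $t$ has probability at most $(K+1)\gamma\eta/p$. So at fixed $L$, the mean total modulus of the discarded weights is $O(\eta)$.

For $q\le1$, the retained weights satisfy $\sum|w_l|^q\ge\min(1,\sum|w_l|)$, and in case (i) the left side is at least $1+\kappa$ when both parents are retained. Consequently

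$$\int|w|^q\,b\ge\mathbb P_t(\mathcal R)+\kappa^2-O(\eta).$$

Similarly, (ii) gives

$$\mathbb E_t\Big[\max_{l\text{ retained}}|\tilde w_l|;\mathcal R\Big]\ge\mathbb E_t[\tilde w_0;\mathcal R]+\kappa^2-O(\eta).$$

Choose $L$ large and then $\eta$ small, so that both right sides exceed one by a fixed amount. The first inequality is (S4). The second implies (S5) by Jensen's inequality. ∎

## III. Growth along the best line of descent

Start one particle at time $0$ with phase $x$ and weight $1$. Let $Y_T(x)$ be the logarithm of the largest modulus of a weight at time $T$.

**Lemma 2.** *There is a $T$ such that $\mathbb E\,Y_T(x)\ge1$ for all $x$ and $\rho$.*

*Proof.* We adapt the exponential tilting of Ref. [12] to a time dependent kernel.

*Step 1: many ancestors have large weight.* Let $b_\ell$ be the $\ell$-fold composition of $b$, with weights multiplied. The rate factors in $\tilde w$ telescope, so $|w|\ge p|\tilde w|$ still holds. Fix $\ell$ with $p(1+\kappa)^\ell\ge e^4$. For $t\ge1+\ell L$ and $q\ge0$, Lemma 1 gives

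$$\varphi_t(q):=\log\int(|w|/e)^q\,b_\ell(t;ds,dw)\ \ge\ 4\max(1,q)-q\ \ge\ 2+q.$$

Since $\varphi_t(0)\le\ell\log(L^2+1)$, the smallest minimizer $q_t$ of $\varphi_t$ on $[0,\infty)$ is uniformly bounded. It satisfies $\varphi_t'(q_t)\ge0$ and $q_t\varphi_t'(q_t)=0$. Define the probability kernel

$$Q_t=e^{-\varphi_t(q_t)}(|w|/e)^{q_t}\,b_\ell(t;\cdot).$$

Under $Q_t$, the variables $\log|w|$ and $\log(db_\ell/dQ_t)$ are uniformly bounded. Their means are $1+\varphi_t'(q_t)\ge1$ and $\varphi_t(q_t)\ge2$.

Take $t_0\ge0$ and a large $T_1$. Run the Markov chain $Q$ backward from a time in $[t_0+T_1-1,t_0+T_1]$, and stop it when it enters $(t_0+1,t_0+1+\ell L]$. Each step has length between $\ell\eta$ and $\ell L$. The chain therefore stops, after at least $m=(T_1-2)/(\ell L)-1$ steps.

Apply Azuma's inequality and sum over all step numbers at least $m$. For large $T_1$, with probability at least $1/2$, the stopped line has weight at least $e^{m/2}$ in modulus and likelihood ratio $\prod db_\ell/dQ$ at least $e^m$. Such lines thus have mass at least $e^m/2$ under the composed kernels $b_\ell$.

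*Step 2: many descendants have large weight.* Let $\mathcal N(s)$ be the mean number of spikes in $[t_0+T_1-1,t_0+T_1]$ that descend from a spike at $s$ with a factor of modulus at least $e^{m/2}$. Applying (S3) along each stopped line, and then (S2), gives

$$\int_{t_0+1}^{t_0+1+\ell L}\nu(s)\,\mathcal N(s)\,ds\ge\gamma p\,e^m/2.$$

A particle with any phase at $t_0$ fires its first spike at such a time $s$, without prior input, with density at least $\gamma p^{1+\ell L}\ge\nu(s)p^{1+\ell L}$. After each final spike, the particle concerned has no further ring or input before $t_0+T_1$ with probability at least $p$. Distinct final spikes then give distinct particles.

The mean number of particles at $t_0+T_1$ with factor at least $e^{m/2}$ is therefore at least $\gamma p^{3+\ell L}e^m/2$. Fix $T_1$ so large that, from any phase and any starting time, the mean number of particles after time $T_1$ with factor at least $e$ is at least $3$.

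*Step 3: growth with high probability.* Retain only these particles in successive blocks of length $T_1$. Their offspring numbers are conditionally independent, and the variances are bounded because spikes occur at rate at most $\gamma$. By Chebyshev's inequality, a population of size $n$ fails to double with probability at most $C/n$. It therefore survives forever with probability at least $1-2C/n$. Given $\varepsilon>0$, choose $n$ with $2C/n\le\varepsilon$.

The initial particle spikes in each interval of length two with conditional probability at least $\kappa$. For $t\ge2$, the law of $x(t)$ has density at least $\gamma p^2$ on $(0,1)$, from neurons with no input since their last spike. So each such spike creates a particle with $|1-d|\ge\kappa$ with probability at least $\kappa$. Hence there are $t_\varepsilon$ and $C_\varepsilon$ such that, with probability at least $1-\varepsilon$, at least $n$ particles have weights of modulus at least $e^{-C_\varepsilon}$ at time $t_\varepsilon$.

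For $T\in t_\varepsilon+T_1\mathbb N$, it follows that $Y_T\ge(T-t_\varepsilon)/T_1-C_\varepsilon$ with probability at least $1-2\varepsilon$. In every case, $Y_T$ is at least $-\log B$ times the number of inputs to the initial particle. By the Cauchy–Schwarz inequality, the exceptional event costs at most $C\sqrt\varepsilon\,T$ in expectation, with $C$ independent of $\varepsilon$. Choose $\varepsilon$ small and then $T$ large. ∎

## IV. Disjoint paths in the finite network

Fix this $T$. From now on, $o(N)$ denotes a quantity whose ratio to $N$ vanishes as $\sigma\to0$, uniformly over the initial data. Let $n_i$ be the number of potential pulses aimed at neuron $i$ during $[0,T]$.

A *path* starts on a neuron at time $0$. At a pulse from $j$ to $i$, a path on $i$ gains the factor $d$. A path on $j$ either stays, with factor $1$, or jumps to $i$, with factor $1-d$. Its weight $W$ is the product of its factors up to time $T$.

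**Lemma 3.** *There are $\delta_0>0$ and $n_*$ with the following property for all small $\sigma$. For every initial state and every set $S$ of $k=\lceil\delta_0N\rceil$ neurons, one can choose a path from each $j\in S$ such that:*

*(a) No neuron is visited by two paths.*

*(b) If a path jumps, its neurons receive at most $n_*$ pulses in total, and each of its jumps has $|1-d|\ge B^{-2n_*}$.*

*(c) $\mathbb E\sum_{j\in S}\log|W_j|\ge k/2$.*

*Proof.* We use the interaction graph method [16]. Starting from $j$, follow potential pulses forward in time up to $T$. From every neuron so reached, follow all other incoming potential pulses in $[0,T]$ backward in time, recursively. Record the rings of each neuron during the period for which it is explored. Record the remaining targets of all these rings as leaves.

This *cluster* of $j$, together with its initial phases, determines all paths from $j$ and their weights. Its size is the number of its neurons and rings.

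Call $j\in S$ *isolated* if its cluster has size at most $n_*$, meets no neuron twice, and contains no other member of $S$. To an isolated $j$ assign a path of largest $|W|$. To any other $j\in S$ assign the path that never jumps.

If the path from $j'$ visits a neuron that can be reached from $j$, then $j'$ lies in the cluster of $j$. This proves (a). The path of an isolated $j$ has at most $n_*$ nontrivial factors, each of modulus at most $B$. Its weight is at least that of the path that never jumps, hence at least $B^{-n_*}$. This proves (b).

For (c), compare the cluster with an ideal tree $\mathcal T$. In this tree, rings occur at rate $\gamma$ and incoming potential pulses at rate $K\gamma$, independently for each vertex. Targets are labeled using the rows of $\Pi$, and senders using its columns. The unlabeled tree has a law independent of the network, and $\mathbb E|\mathcal T|^2<\infty$ because its branching rates are bounded. The two explorations can be coupled to agree until a label repeats. This has probability at most $\mathbb E\min(1,|\mathcal T|^2\sigma)$, which tends to zero.

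Let the root be uniformly distributed, and let $i_v$ be the label of vertex $v$. For functions $|g_v|\le1$ with uniform averages $\langle g_v\rangle$,

$$\Big|\,\mathbb E\Big[\prod_vg_v(i_v)\,\Big|\,\mathcal T\Big]-\prod_v\langle g_v\rangle\Big|\le|\mathcal T|\,\sigma.\tag{S8}$$

To see this, cut the edges one at a time. Each cut replaces an expression $N^{-1}g^{\mathsf T}\Pi h$, with $|g|,|h|\le1$, by $\langle g\rangle\langle h\rangle$. By Eq. (2), the error is at most $\sigma$.

Give neuron $i$ the mark $(x_i(0),\mathbf 1_S(i))$. There are finitely many combinatorial trees of size at most $n_*$. On each, the largest $\log|W|$ is bounded, and its average over ring times is continuous in the marks. Continuity follows by dominated convergence: for given initial phases, almost surely no ring coincides with a neuron's arrival at $1$. By the Stone–Weierstrass theorem, this average is a uniform limit of sums of products of functions of single marks. So (S8) allows us to replace the marks by independent samples from their empirical law, with error $o(N)$ after summation over roots.

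With independent marks, the paths form the branching process of Sec. II, with $\rho$ the empirical law of the initial phases. A root in $S$ then fails to be isolated with probability at most

$$\varepsilon=\mathbb P(|\mathcal T|>n_*)+n_*k/N.$$

We have $|Y_T|\le|\mathcal T|\log B$, and a path that never jumps has $\log|W_j|\ge-n_j\log B$. Lemma 2 and the Cauchy–Schwarz inequality give

$$\mathbb E\sum_{j\in S}\log|W_j|\ge k\,(1-C\sqrt\varepsilon)-o(N),$$

with $C$ independent of $n_*$ and $\delta_0$. Choose $n_*$ large, then $\delta_0$ small, then $\sigma$ small. ∎

## V. Growth of volumes

For an $N\times k$ matrix $U$ of rank $k$, let $|U|_*$ be the largest modulus of a $k\times k$ minor.

**Lemma 4.** *For small $\sigma$, every initial state and every such $U$,*

$$\mathbb E\log|M(T)U|_*\ge\log|U|_*+k/4.$$

*Proof.* Let $S$ be the row set of a largest minor, and take the paths of Lemma 3. We measure volumes in a metric that follows these paths. For positive numbers $z_1,\dots,z_N$ and $U(t)=M(t)U$, the Cauchy–Binet formula gives

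$$Z:=\det\big(U(t)^{\mathsf T}\mathrm{diag}(z)\,U(t)\big)=\sum_{|S'|=k}\big(\det U_{S'}(t)\big)^2\prod_{i\in S'}z_i.\tag{S9}$$

Initially put $z_i=1$ on $S$ and $z_i=a$ elsewhere, with $a$ small. Then $Z(0)\ge|U|_*^2$. At a pulse from $j$ to $i$, update

$$(z_i,z_j)\mapsto\begin{cases}\big(z_j/(1-d)^2,\ z_i(1-d)^2/d^2\big)&\text{if a path jumps},\\[2pt] \big(z_i/d^2,\ z_j\big)&\text{otherwise}.\end{cases}\tag{S10}$$

On a neuron occupied by a path, $z_i$ is the inverse square of the path's current weight. By Lemma 3(a,b), at all times $z_i$ is within a factor $CB^{2n_i}$ of $1$ on occupied neurons, and within the same factor of $a$ on vacant ones. On the neurons of a jumping path, the factor is at most $C$. These constants do not depend on $a$.

*Step 1: the final metric.* For any $\theta>0$,

$$\sum_{|S'|=k}\prod_{i\in S'}z_i\le\theta^{-k}\prod_i(1+\theta z_i).$$

Taking $\theta=a^{-1/2}$ in (S9) gives

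$$Z(T)\le|U(T)|_*^2\prod_{j\in S}W_j^{-2}\big(1+\sqrt a\,W_j^2\big)\prod_{i\text{ vacant}}\big(1+z_i/\sqrt a\big).$$

Since $\mathbb E B^{2n_i}\le C$, Lemma 3(c) implies

$$\mathbb E\log\frac{|U(T)|_*}{|U|_*}\ge\frac k2-C\sqrt a\,N+\frac12\,\mathbb E\log\frac{Z(T)}{Z(0)}.\tag{S11}$$

Put $\beta=(1-d)d^{-1}\sqrt{z_i/z_j}$, evaluated before a pulse. At a jump, $\beta^2\le Ca$. Fix $a$ so small that $|\beta|\le1$ at every jump and $C\sqrt a\le\delta_0/8$ in (S11). It remains to show that $\mathbb E\log[Z(T)/Z(0)]\ge-o(N)$.

*Step 2: a single pulse.* Let $P$ be the orthogonal projection onto the column space of $\mathrm{diag}(\sqrt z)\,U(t)$ just before a pulse. By Eqs. (3) and (S10), rows $i$ and $j$ of this matrix are transformed, up to signs, by

$$A=\begin{pmatrix}1/\beta&1\\0&\beta\end{pmatrix}\ \text{at a jump},\qquad A=\begin{pmatrix}1&\beta\\0&1\end{pmatrix}\ \text{otherwise}.$$

In both cases $\det A=1$, and $G=A^{\mathsf T}A-\mathrm{Id}$ has nonnegative diagonal entries. Also $\det G=-\operatorname{tr}G$, because $\det(\mathrm{Id}+G)=1$. Let $P_2$ be the $2\times2$ block of $P$ on $\{i,j\}$. Sylvester's determinant identity gives

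$$\begin{aligned}\frac{Z_{\rm new}}Z&=\det(\mathrm{Id}+GP_2)\\&=1+G_{11}P_{ii}(1-P_{jj})+G_{22}P_{jj}(1-P_{ii})+2G_{12}P_{ij}+(\operatorname{tr}G)P_{ij}^2\\&\ge1-2|G_{12}P_{ij}|.\end{aligned}\tag{S12}$$

Only the off-diagonal element $P_{ij}$ can therefore cause a loss.

We also need a crude bound. Since $A^{\mathsf T}A$ has determinant one, at most one of its eigenvalues is below one, and $Z_{\rm new}/Z$ is at least its smallest eigenvalue. The bounds on $z$ give

$$\|A\|^2\le e^{C(1+n_i+n_j)},\qquad\log(Z_{\rm new}/Z)\ge-C(1+n_i+n_j).\tag{S13}$$

*Step 3: off-diagonal elements are rarely large.* The paths depend on the future, and so does $P$. We remove this dependence with a union bound.

Condition on the times and owners of all rings, and let $n$ be the total number of potential pulses. Fix one of the $2^n$ lists that prescribe a line of (S10) for each of them. No update is made for a pulse that does not act, is a self-pulse, or has $d=1$. Reveal the targets in order. For a fixed list, the projection $P$ and the sender $j$ are known before the target $i$ is drawn.

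Fix $\zeta>0$. Because $\sum_iP_{ij}^2=P_{jj}\le1$, at most $\zeta^{-2}$ targets have $|P_{ij}|>\zeta$. The conditional probability of drawing one is at most $\sigma/\zeta^2$. For $\sigma<\zeta^2$, the number $X$ of such draws thus satisfies $\mathbb E(\zeta^2/\sigma)^X\le2^n$. Summing over the lists and applying Jensen's inequality gives

$$\mathbb E\max_{\rm lists}X\le\frac{n\log4}{\log(\zeta^2/\sigma)}.$$

The actual paths follow one of these lists, and $\mathbb En=K\gamma TN$. Hence the mean number of pulses with $|P_{ij}|>\zeta$ is $o(N)$.

*Step 4: summing the losses.* The moment bounds on rings and potential pulses give $\mathbb E\sum_{\rm pulses}(1+n_i+n_j)^2\le CN$. Fix a large $R$ and divide the pulses into three classes.

- Pulses with $n_i+n_j>R$ cost at most $CN/R$ in expectation, by (S13).
- Other pulses with $|P_{ij}|>\zeta$ cost $o(N)$, by (S13) and Step 3.
- The remaining pulses cost at most $Ce^{CR}\zeta N$ for small $\zeta$, by (S12) and (S13).

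Let $\sigma\to0$, then $\zeta\to0$, then $R\to\infty$. The total mean loss is $o(N)$, and (S11) proves the lemma. ∎

*Proof of the theorem.* Lemma 4 holds for every state and every $U$, so the Markov property lets us apply it in successive blocks of length $T$. Since $|MU|_*\le\|\wedge^kM\|\det(U^{\mathsf T}U)^{1/2}$, Eq. (S1) yields

$$\lambda_1+\dots+\lambda_k\ge\frac k{4T}.$$

Put $\lambda=1/(8T)$, and let $k_+$ be the number of exponents that are at least $\lambda$. Since $\lambda_1\le C$, the sum is at most $Ck_++\lambda k$. Hence $k_+\ge\lambda k/C$, which is Eq. (4) with $\delta=\lambda\delta_0/C$. The bounds on $H$ and $D$ follow from their definitions. ∎

## VI. Excitatory-inhibitory networks

Let populations $g\in\{E,I\}$ contain fixed positive fractions $\alpha_g$ of the neurons. Their phases move at unit speed on $[0,\tau_g]$, and their latency rates are $\gamma_g$. A spike in population $h$ sends $K_{gh}\ge1$ pulses to population $g$. These act by an increasing $C^1$ diffeomorphism $f_{gh}$ of $[0,\tau_g]$ other than the identity.

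Each of the four target matrices is stochastic with constant column sums. Define $\sigma$ as the largest operator norm distance of these matrices from the uniform ones, plus the inverse size of the smaller population. The theorem then holds with constants depending on these fixed data. The proof changes as follows.

1. A limit neuron of type $g$ receives type $h$ inputs at rate $K_{gh}\alpha_h\nu_h/\alpha_g$. The quiet interval of length one becomes one of length $\max_g\tau_g$, which again bounds all rates above and below.

2. Spikes are indexed by time and type, and $\alpha_g\nu_g$ replaces $\nu$ in (S3) and in $\tilde w$. Equation (S7) compares two spikes of one neuron, so it is unchanged. The patterns (i) and (ii) use $f_{gg}$.

3. In Step 2 of Lemma 2, a stopped line may begin in either population. Move the stopping interval later by a fixed time. The starting particle then reaches a spike of either type in that interval through one pulse with $|1-d|\ge\kappa$, with density at least $\kappa$. These constant losses are absorbed by increasing $T_1$.

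4. In Sec. IV, the vertices of $\mathcal T$ carry types, the averages in (S8) are taken within populations, and $k/N$ is replaced by $k/(N\min_g\alpha_g)$ in $\varepsilon$.

Sections I and V use only Eq. (3), the bounds on rates and slopes, the bounded column sums, and the bound $\sigma$ on target probabilities. They carry over with different constants.
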